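\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\red}{\mathrm{red}}

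\begin{document}

\title{Galois actions and jumps for curves of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth curve over the fraction field of a complete discrete valuation ring with algebraically closed residue field of characteristic $p>0$. Tame Galois groups act on the tangent spaces of the N\'eron models of the Jacobian of $X$, and these actions determine the jumps of Edixhoven's filtration. If $X$ has index one, they are known to depend only on the combinatorial type of a regular model. We compute the characters, in every tame degree, and the jumps with no hypothesis on the index. The formula consists of a combinatorial term and a correction coming from torsion in Witt vector cohomology. The correction cannot be avoided: the jumps of curves of index $d$ are determined by the combinatorial type if and only if $p$ does not divide $d$.
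\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jacobians and tame base change}
Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$, and algebraically closed residue field $k$ of characteristic $p>0$. A \emph{curve} $X/K$ will always be smooth, projective and geometrically connected, of genus $g>0$. Let $J$ be its Jacobian.

For $n$ prime to $p$, put $K_n=K(\pi^{1/n})$ and $R_n=R[\pi^{1/n}]$, and let $\cJ_n/R_n$ be the N\'eron model of $J_{K_n}$. We let $\xi\in\bmu_n$ act by $\pi^{1/n}\mapsto\xi\pi^{1/n}$. The induced representation on the tangent space $\Lie(\cJ_n)\otimes k$ is a sum of characters $\xi^{-a_i(n)}$, with $0\le a_1(n)\le\dots\le a_g(n)<n$. Edixhoven showed that these exponents govern a filtration of the special fiber of $\cJ_1$ (\cite{Edix}, Theorem 5.3 and Remark 5.4.5). The \emph{jumps} of this filtration are the limits $j_i=\lim a_i(n)/n$, the integers $n$ being ordered by divisibility.

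We write $\delta(t)=1$ if $t\in\Z$ and $\delta(t)=0$ otherwise. The multiplicity of $t$ as a jump is
$$\mult_X(t)=\sum_{i=1}^g\delta(t-j_i).$$

\subsection{Curves of index one}
Let $\cX/R$ be an SNC-model of $X$, that is, a regular projective model whose special fiber $F=\sum N_\alpha E_\alpha$ has strict normal crossings. Its \emph{combinatorial type} is the dual graph of $F$, labelled by multiplicities and genera. The index of $X$ equals $d=\gcd(N_\alpha)$ (\cite{Ray}, 7.1.6).

Halle computed the Brauer trace of $\bmu_n$ on $H^0(\cY_k,\cO)-H^1(\cY_k,\cO)$, where $\cY$ is the minimal desingularization of $\cX\otimes R_n$ (\cite{Hal}, Section 10; see also \cite{Hal2}). His closed formula assumes that $n$ is large and prime to the $N_\alpha$, and that no two components with multiplicities divisible by $p$ meet. For curves with a rational point, he deduced that the characters and the jumps depend only on the combinatorial type (\cite{Hal}, Theorem 11.1 and Corollary 11.2).

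Halle and Nicaise proved the statement on jumps for all curves of index one (\cite{HN}, Theorem 6.3.1.3). For such curves, Eriksson, Halle and Nicaise found the formula
\begin{equation}\label{eq:EHN}
\mult_X(t)=m(t)+\delta(t),
\end{equation}
where $m$ is the explicit combinatorial function \eqref{eq:m} below (\cite{EHN}, Theorem 5.4.1). Another description of the jumps, again in index one, is given in \cite{KMW}.

These results rest on the isomorphism $\Pic^0_{\cY/R_n}\cong\cJ_n^0$. If $p$ divides $d$, the two sides need not even have isomorphic Lie algebras, and the right hand side of \eqref{eq:EHN} can be negative. In genus one the jump is nevertheless combinatorial, by a theorem of Liu, Lorenzini and Raynaud (\cite{LLR}, Theorem 6.6). We know of no corresponding result in higher genus.

\subsection{Curves of arbitrary index}
Let $d/q$ be the order of $\cO(F/d)$ restricted to $F_{\red}$. Then $q=p^r$ is a power of $p$. Our main result, Theorem \ref{thm:main}, states that for \emph{every} curve
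$$\mult_X(t)=m(t)+\delta(qt)+\nu(t)-\nu(pt),$$
and that $a_i(n)=\lfloor nj_i\rfloor$ for every $n$ prime to $p$. Here $\nu$ is a function on $\Q/\Z$ with non-negative integer values and sum $(q-1)/(p-1)$. It is defined on $\cX$ itself, by the torsion in the cohomology of certain sheaves of Witt vectors of length $r$.

If $q=1$, for instance if $p\nmid d$, this is \eqref{eq:EHN}. If $q=p$, the correction is determined by the largest thickening of $F_{\red}$ of the form $\lceil bF\rceil$ on which $\cO(F/p)$ is trivial (Corollary \ref{cor:special}).

In Theorem \ref{thm:sharp} we show that the condition $p\nmid d$ is optimal. Over every $K$, and for every multiple $d$ of $p$, there are two curves of index $d$ with the same combinatorial type and different jumps.

\subsection{The method}
Let $\ell$ be the least common multiple of the $N_\alpha$. We adjoin $\pi^{1/\ell}$, even if $p$ divides $\ell$, and form the saturated base change of $\cX$. The use of saturation comes from \cite{EHN}. Raynaud's separated quotient $Q$ of the Picard functor $P$ of this model determines all the $\cJ_n^0$, by Edixhoven's fixed point construction (Section \ref{sec:neron}).

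The map $P_k\to Q_k$ need not be smooth. Like Overkamp and Vanni in their work on tori \cite{OV}, we therefore compare weights in complete local rings. The main step is a descent argument for line bundles, which turns this comparison into an exact identity (Section \ref{sec:descent}). A count of lengths then identifies the correction term (Section \ref{sec:witt}).

\section{Models and tamely ramified extensions}\label{sec:models}

\subsection{Notation}
Let $v$ be the valuation on $\overline K$ with $v(\pi)=1$, and fix a compatible system of powers $\pi^t$, $t\in\Q$. We define $K_N$ and $R_N$ as above for every $N\ge1$. The letter $n$ is reserved for integers prime to $p$. We grade $R_N$ by $\frac1N\Z/\Z$, giving $\pi^t$ the \emph{weight} $t$. This grading is an action of the diagonalizable group scheme $\bmu_N$, and it makes $\Spec K_N$ a $\bmu_N$-torsor over $K$.

\subsection{A filtration of the structure sheaf}
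For $t\in\Q$, put
$$I_t=\cO_\cX(-\lceil tF\rceil),\qquad I_{t+}=\bigcup_{t'>t}I_{t'},\qquad \cG_t=I_t/I_{t+}.$$
Then $\cG_t$ is a line bundle on the reduced curve $D_t=\sum_{tN_\alpha\in\Z}E_\alpha$. It vanishes unless $\ell t\in\Z$, and multiplication by $\pi$ identifies $\cG_t$ with $\cG_{t+1}$. The graded algebra $\bigoplus_t\cG_t$ is reduced, since the filtration is defined by the valuations of the $E_\alpha$.

We define $m(t)=-\chi(\cG_t)$. As $F\cdot D_t=0$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:m}
m(t)=\sum_{E_\alpha\subset D_t}\bigl(g(E_\alpha)-1\bigr)+\#\mathrm{Sing}(D_t)+(\lceil tF\rceil-tF)\cdot D_t .
\end{equation}
Moreover $\sum_{0\le t<1}m(t)=-\chi(\cO_F)=g-1$. We write $\mathsf H^i=\bigoplus_{t\in\Q}H^i(\cG_t)$.

\begin{lemma}\label{lem:q}
Every non-zero homogeneous element of the ring $\mathsf H^0$ is invertible. If $d/q$ is the order of $\cO(F/d)|_{F_{\red}}$, then $\dim H^0(\cG_t)=\delta(qt)$, and $q$ is a power of $p$.
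\end{lemma}

\begin{proof}
Let $\sigma\ne0$ be a section of $\cG_t$. Then $\pi^{-\ell t}\sigma^\ell$ is a non-zero section of $\cG_0=\cO_{F_{\red}}$, hence a constant. So $\sigma$ is invertible. In particular $D_t=F_{\red}$, so $dt\in\Z$, and $\sigma$ trivializes $\cO(-tF)|_{F_{\red}}$. This gives the formula for the dimension.

Let $e$ be a divisor of $q$ prime to $p$, and choose $\sigma\in H^0(\cG_{1/e})$ with $\sigma^e=\pi$. A local lift $f$ of $\sigma$ satisfies $f^e=\pi u$ with $u\in1+I_{0+}$. On the formal completion of $\cX$, the unit $u$ has a unique $e$-th root in $1+I_{0+}$. The functions $fu^{-1/e}$ do not depend on $f$, so they glue to an $e$-th root of $\pi$ in $H^0(\cX,\cO_\cX)=R$. Hence $e=1$.
\end{proof}

We write $q=p^r$ and $h(t)=\dim H^1(\cG_t)$. Thus
\begin{equation}\label{eq:h}
h(t)=m(t)+\delta(qt),\qquad g':=\sum_{0\le t<1}h(t)=g-1+q .
\end{equation}

\subsection{Saturated base change}\label{ss:sat}
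Let $L/K$ be a finite extension, with valuation ring $\cO_L$ and uniformizer $\varpi$. Inside $K(X)\otimes_KL$ we put
$$I_{t,L}=\sum_{c\in L^*}c\,I_{t-v(c)}=\bigoplus_{0\le a<[L:K]}\varpi^aI_{t-av(\varpi)} .$$
There is a similar decomposition relative to any intermediate field. The associated graded algebra is $(\bigoplus_t\cG_t)\otimes_{\gr K}\gr L$. It is reduced for $L=K_n$, since $\gr K_n$ is \'etale over $\gr K=k[\pi^{\pm1}]$.

The relative spectrum $\cX^L$ of $I_{0,L}$ is finite and flat over $\cX$. So it is a Cohen--Macaulay, flat and projective $\cO_L$-scheme with generic fiber $X_L$. We write $\cX_N=\cX^{K_N}$. The group scheme $\bmu_N$ acts on $\cX_N$, and
\begin{equation}\label{eq:fiber}
\cO_{\cX_{N,k}}=\bigoplus_{a=0}^{N-1}\pi^{-a/N}\,I_{a/N}/I_{(a+1)/N}.
\end{equation}
We abbreviate $K'=K_\ell$, $R'=R_\ell$ and $\cX'=\cX_\ell$. If $L\supset K'$, then
\begin{equation}\label{eq:stable}
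\cX^L=\cX'\otimes_{R'}\cO_L,\qquad I_{t,L}=\{c\in L: v(c)\ge t\}\cdot\cO_{\cX^L},
\end{equation}
because the filtration $I_t$ jumps only in $\frac1\ell\Z$.

\begin{lemma}\label{lem:rational}
The scheme $\cX_n$ is the normalization of $\cX\otimes R_n$, and it has rational singularities.
\end{lemma}

\begin{proof}
In the local ring $O$ of $\cX$ at a closed point, write $\pi=us_1^{N_1}s_2^{N_2}$, with $u$ a unit, $s_1,s_2$ regular parameters and $N_2\ge0$. The ring
$$O[T_1,T_2,T_3]/(T_1^n-s_1,\ T_2^n-s_2,\ T_3^n-u)$$
is regular, and $T_1^{N_1}T_2^{N_2}T_3$ is an $n$-th root of $\pi$. The subgroup of $\bmu_n^3$ fixing this root has ring of invariants $\bigoplus_{a=0}^{n-1}\pi^{a/n}I_{-a/n}O$. So $\cX_n$ is locally the quotient of a regular surface by a group of order prime to $p$. Such a quotient is normal and has rational singularities.
\end{proof}

We record the trace formula for $\cY_k$, with no restriction on $n$ or on the multiplicities. In index one it is a reformulation of \eqref{eq:EHN}.

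\begin{prop}
Let $\cY$ be the minimal desingularization of $\cX_n$. The Brauer trace of $\xi\in\bmu_n$ on $H^0(\cY_k,\cO)-H^1(\cY_k,\cO)$ is
$-\sum_{0\le t<1}m(t)\,\xi^{-\lfloor nt\rfloor}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rational}, the derived direct image of $\cO_{\cY_k}$ is $\cO_{\cX_{n,k}}$. The $a$-th summand in \eqref{eq:fiber} has character $\xi^{-a}$, and it is a successive extension of the $\cG_t$ with $\lfloor nt\rfloor=a$.
\end{proof}

The rest of the paper concerns the passage from this cohomology to the tangent spaces of the N\'eron models.

\section{N\'eron models and the Picard functor}\label{sec:neron}

\subsection{The separated quotient}
Let $P=\Pic^0_{\cX'/R'}$ be the fppf sheaf of classes having degree zero on every component of every geometric fiber. Its special fiber $P_k$ is a smooth connected group. By \eqref{eq:fiber},
\begin{equation}\label{eq:lieP}
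\Lie P_k=\bigoplus_{0\le t<1}\pi^{-t}H^1(\cG_t).
\end{equation}
The following construction is due to Raynaud \cite{Ray}. We recall it in order to keep track of the action.

\begin{prop}\label{prop:Q}
There is a smooth separated group scheme $Q/R'$ of finite type, with connected fibers and generic fiber $J_{K'}$, and an epimorphism $P\to Q$ which is the identity on generic fibers. The action of $\bmu_\ell$ on $J_{K'}$ extends to $Q$, and $P\to Q$ is equivariant.
\end{prop}

\begin{proof}
Let $Y\subset\cX'$ be the preimage of a large multiple of an ample horizontal divisor on $\cX$. As $\cX'_k$ is Cohen--Macaulay, $\cO(-Y)$ has no non-zero sections on either fiber. So $Y$ is a rigidificator. The rigidified Picard functor is a smooth algebraic space, and its quotient by the image of $\Res_{Y/R'}\mathbb G_m$ is $\Pic_{\cX'/R'}$ (\cite{BLR}, 8.1/11, 8.3/3 and 8.4/2). Let $G$ be its identity component, which is the preimage of $P$.

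Let $H\subset G$ be the schematic closure of the kernel of $G_{K'}\to J_{K'}$. It is a flat closed subgroup. Hence $Q=G/H$ is a smooth separated algebraic space (\cite{BLR}, 8.4/9), and so a scheme (\cite{Ana}, Th\'eor\`eme 4.B). The flat group $\Res_{Y/R'}\mathbb G_m$ maps into $H$, so $G\to Q$ factors through $P$.

Finally, $Y$ is stable under $\bmu_\ell$, and all these constructions commute with flat base change. Applying this to the action and projection maps $\bmu_\ell\times\Spec R'\to\Spec R'$ gives the last statement.
\end{proof}

\subsection{Recovering the N\'eron models}

\begin{lemma}\label{lem:raynaud}
Every point of $\cJ_n^0(R_n)$ is the class of a line bundle on $\cX_n$ having degree zero on each component of the special fiber.
\end{lemma}

\begin{proof}
Since $k$ is algebraically closed, Raynaud's description of the component group holds in any index (\cite{Ray}, 8.1.2; \cite{BLR}, 9.6/1). It gives such a line bundle on a desingularization $\cY$ of $\cX_n$. A line bundle of degree zero on the exceptional curves of a rational singularity descends (\cite{Lip}, Theorem 12.1).
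\end{proof}

The extension $R_{\ell n}/R_n$ is graded by $\frac1{\ell n}\Z/\frac1n\Z$. Reducing weights modulo $\frac1n\Z$ gives a compatible action of $\bmu_\ell$ on $Q\otimes_{R'}R_{\ell n}$. Following \cite{Edix}, we put
$$Q_n=\bigl(\Res_{R_{\ell n}/R_n}(Q\otimes_{R'}R_{\ell n})\bigr)^{\bmu_\ell}.$$
The Weil restriction is a smooth separated scheme of finite type (\cite{BLR}, 6.4/1, 7.6/4 and 7.6/5). So is $Q_n$, because $\bmu_\ell$ is linearly reductive (\cite{CGP}, Proposition A.8.10). By descent, its generic fiber is $J_{K_n}$. Moreover
\begin{equation}\label{eq:Qn}
Q_n(R_n)=J(K_n)\cap Q(R_{\ell n}),\qquad \Lie Q_n=\Lie J_{K_n}\cap(\Lie Q\otimes_{R'}R_{\ell n}).
\end{equation}

\begin{prop}\label{prop:weights}
The map $Q_n\to\cJ_n$ is an open immersion. The jumps lie in $\frac1\ell\Z\cap[0,1)$, and there is a basis $e_1,\dots,e_g$ of $\Lie J$ such that, for all $n$,
$$\Lie Q=\bigoplus_iR'\,\pi^{-j_i}e_i,\qquad \Lie\cJ_n=\bigoplus_iR_n\,\pi^{-\lfloor nj_i\rfloor/n}e_i .$$
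In particular, $a_i(n)=\lfloor nj_i\rfloor$.
\end{prop}

\begin{proof}
Pull back the line bundles of Lemma \ref{lem:raynaud} to $\cX_{\ell n}=\cX'\otimes R_{\ell n}$. This shows that $\cJ_n^0(R_n)\subset Q_n(R_n)$. Hence the map of special fibers has $g$-dimensional image, and so has finite kernel. By Zariski's main theorem, $Q_n\to\cJ_n$ is an open immersion.

The graded free $R'$-module $\Lie Q$ has a homogeneous basis. Write it as $\pi^{-j'_i}e_i$, with $e_i\in\Lie J$, $\ell j_i'\in\Z$ and $0\le j'_1\le\dots\le j_g'<1$. By \eqref{eq:Qn}, the elements $\pi^{-\lfloor nj'_i\rfloor/n}e_i$ form a basis of $\Lie\cJ_n$. So $a_i(n)=\lfloor nj'_i\rfloor$, and in the limit $j_i=j_i'$.
\end{proof}

\section{Line bundles near the origin}\label{sec:descent}

\subsection{A parametrization}
Choose a finite morphism $\cX\to\mathbb P^1_R$, and let $U_1,U_2$ be the preimages of the standard charts. Their intersection $U_{12}$ contains the generic points of $F$. For $\bullet\in\{1,2,12\}$, let $A_{\bullet,L}$ be obtained from $\Gamma(U_\bullet,I_{0,L})$ by completing $\pi$-adically and inverting $\pi$.

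We write $v(f)\ge t$ if $f$ lies in the completion of $\Gamma(U_\bullet,I_{t,L})$. The restriction maps to $A_{12,L}$ preserve $v$, since $\cG_t$ has no sections with finite support. The graded \v Cech differential
$$\gr A_{1,L}\oplus\gr A_{2,L}\longrightarrow\gr A_{12,L}$$
has kernel $\mathsf H^0_L$ and cokernel $\mathsf H^1_L$, where $\mathsf H^i_L=\mathsf H^i\otimes_{\gr K}\gr L$.

Let $u\in A_{12,L}$ satisfy $v(u-1)>0$. It defines a formal line bundle on $\cX^L$, whose sections are the pairs $(u_1,u_2)$ with $u_1=uu_2$. This bundle is algebraizable, and we denote its class by $[u]\in J(L)$.

Choose a basis of $H^1(\cG_t)$ for each $t\in[0,1)$, and lift all these classes to elements $f_a\in\Gamma(U_{12},I_{t_a})$, $1\le a\le g'$. This identifies \eqref{eq:lieP} with $k^{g'}$, and $H^1(\cG_t)$ with the span of the coordinates $a$ such that $t_a\equiv t$ modulo $\Z$. Put
$$u(z)=1+\sum_{a=1}^{g'}z_a\pi^{-t_a}f_a .$$
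By means of $P\to Q$, this cocycle defines a morphism
$$\Psi:\Spf R'[[z_1,\dots,z_{g'}]]\longrightarrow\widehat Q$$
to the completion of $Q$ at the origin of $Q_k$. On points, $\Psi(z)=[u(z)]$. It is equivariant if $z_a$ has weight $t_a$.

\begin{lemma}\label{lem:coord}
There are coordinates $y_1,\dots,y_g$ on $\widehat Q$, vanishing on the unit section and with $y_i$ homogeneous of weight $j_i$, such that
$$\Psi^*y_i\equiv\lambda_i(z)^{q_i}+(\text{terms of degree}>q_i)\pmod{\pi^{1/\ell}}.$$
Here $q_1,\dots,q_g$ are powers of $p$, and $\lambda_1,\dots,\lambda_g$ are linearly independent linear forms over $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:lieP}, the cocycle $u(z)$ identifies $k[[z]]$ with $\widehat\cO_{P_k,0}$. The surjection $P_k\to Q_k$ is flat, so $O=\widehat\cO_{Q_k,0}$ is a subring of $k[[z]]$. Let $B\subset k[z]$ be the algebra spanned by the initial forms of elements of $O$.

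The formal group law of $P_k$ has the form $z*z'=z+z'+\cdots$. For $f\in O$, the coefficients of $f(z*z')$ as a series in $z'$ lie in $O$. Taking terms of lowest degree, we see that $B$ is stable under the divided derivatives $\partial^{[\alpha]}$.

This implies that $B$ is generated by powers $\lambda_i^{q_i}$ of independent linear forms, with each $q_i$ a power of $p$ (cf.\ \cite{Hir}). We recall the argument. Suppose that $C=k[\lambda_1^{q_1},\dots,\lambda_s^{q_s}]\subset B$ has been constructed, in order of increasing degree. Let $f\in B\setminus C$ be a form of minimal degree $e$. Extend the $\lambda_i$ to linear coordinates $w_1,\dots,w_{g'}$, and remove from $f$ the monomials lying in $C$.

If $w^\beta$ occurs in $f$, then $\partial^{[\alpha]}w^\beta\in C$ for all $\alpha\ne0$, by minimality. Some factor $w_i^{\beta_i}$ is not in $C$. This factor is itself a divided derivative of $w^\beta$, so $w^\beta=w_i^e$. Let $e'$ be the largest power of $p$ dividing $e$. If $e'<e$, then $\binom e{e'}w_i^{e'}\in C$ with $\binom e{e'}\ne0$ in $k$, which would give $w_i^e\in C$. So $e$ is a power of $p$, and $f$ is the $e$-th power of a linear form in $w_{s+1},\dots,w_{g'}$. We adjoin it to $C$ and continue.

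The generators can be chosen homogeneous for the weight. Indeed, for a power $e$ of $p$, the space $\Pi_e=B\cap\sum_akz_a^e$ is graded by weight, and so is its subspace $\{f^p:f\in\Pi_{e/p}\}$ (read as $0$ if $e=1$). For each $e$, take a homogeneous basis of a graded complement.

Lift these generators to elements $\bar y_i\in O$ of the same weights. They generate $O$ modulo each of the ideals $O\cap(z)^N$. By Chevalley's lemma, these ideals define the topology of $O$. The initial forms of the $\bar y_i$ are algebraically independent. Hence $O=k[[\bar y_1,\dots,\bar y_g]]$.

Finally, lift the $\bar y_i$ to homogeneous elements $y_i$ of the ideal of the unit section. Their differentials form a homogeneous basis of the dual of $\Lie Q$. By Proposition \ref{prop:weights}, their weights are the $j_i$, after renumbering.
\end{proof}

For $t\in\Q$, put $S_t=\{i:q_it\equiv j_i \bmod\Z\}$. Since $\lambda_i^{q_i}$ has weight $j_i$,
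\begin{equation}\label{eq:support}
\lambda_i\text{ vanishes on }H^1(\cG_t)\text{ unless }i\in S_t .
\end{equation}

\subsection{Points over finite extensions}
Below, $z$ and $y$ denote points whose coordinates lie in finite extensions of $K'$ and have positive valuation. We put
$$v(z)=\min_av(z_a),\qquad\omega(y)=\min_iv(y_i)/q_i,\qquad\varepsilon=1/(\ell\max_iq_i).$$

\begin{lemma}\label{lem:estimate}
Let $t\in\Q$ with $0<t<\varepsilon$.
\begin{enumerate}
\item If $v(z)\ge t$ and $\gamma\in k^{g'}$ is the reduction of $\pi^{-t}z$, then $\pi^{-q_it}y_i(\Psi(z))$ is integral and reduces to $\lambda_i(\gamma)^{q_i}$.
\item If $\omega(y)\ge t$, then $y=\Psi(z)$ for some $z$ with $v(z)\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\supset K'$ contain $\pi^t$ and the given coordinates. Since $q_it<1/\ell$, the series $\pi^{-q_it}(\Psi^*y_i)(\pi^t\zeta)$ is a restricted power series over $\cO_L$ with reduction $\lambda_i(\zeta)^{q_i}$. This proves (1).

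For (2), restrict these series to a linear subspace of rank $g$ on whose reduction the $\lambda_i$ are coordinates. We have to solve $g$ equations in $\cO_L\langle\zeta_1,\dots,\zeta_g\rangle$ with reductions $\zeta_i^{q_i}=c_i$, where $c_i\in k$. They define a free $\cO_L$-algebra of rank $\prod q_i$, which has a point over a finite extension.
\end{proof}

\subsection{Descent}
We call $z$ \emph{$n$-rational} if $z_a\in\pi^{t_a}K_n$ for all $a$. Then $u(z)\in A_{12,K_n}$. Likewise, $y$ is \emph{$n$-rational} if $y_i\in\pi^{j_i}K_n$ for all $i$. Then $y$ is an equivariant point of $Q$ over $R_{\ell n}$, so $y\in Q_n(R_n)$.

\begin{lemma}\label{lem:inj}
If $z$ is $n$-rational and $v(z)<\varepsilon$, then $\omega(\Psi(z))=v(z)$.
\end{lemma}

\begin{proof}
Put $t=v(z)$. By Lemma \ref{lem:estimate}, we have $\omega(\Psi(z))\ge t$. Suppose that the inequality is strict. By the same lemma, $\Psi(z)=\Psi(z')$ for a point $z'$ with $v(z')>t$, defined over some $L\supset K_{\ell n}$.

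Put $u=u(z)/u(z')$. The term of degree $t$ of $u-1$ is that of $u(z)-1$. By the choice of the $f_a$, its class $\eta$ is a non-zero homogeneous element of $\mathsf H^1_{K_n}$.

As $[u]=0$, there are non-zero $u_i\in A_{i,L}$ with $u_1=uu_2$. By \eqref{eq:stable}, we may scale them so that $v(u_1)=v(u_2)=0$. Their leading terms agree, and define a non-zero element $\sigma\in\mathsf H^0_L$. The class of $u_1-u_2=u_2(u-1)$ in degree $t$ is $\sigma\eta\in\mathsf H^1_L$.

We claim that this class is zero. Since $t<1/\ell$, the ring $\Lambda=\cO_L/\{v>t\}$ is an algebra over $R'/\pi^{1/\ell}=k$. By \eqref{eq:stable}, the \v Cech complex of $I_{0,L}/I_{t+,L}$ is that of $\cO_{\cX'_k}$ tensored over $k$ with $\Lambda$. The subcomplex where $v\ge t$ corresponds to a $k$-subspace of $\Lambda$, so it is a direct summand. Thus $u_1-u_2$ is a coboundary in this subcomplex, as claimed.

On the other hand, $q$ is prime to $n$. By Lemma \ref{lem:q}, each non-zero homogeneous piece of $\mathsf H^0_{K_n}$ is therefore spanned by a unit. So multiplication by $\eta$ is an injective map $\mathsf H^0_{K_n}\to\mathsf H^1_{K_n}$. It remains injective after the flat base change $\gr K_n\to\gr L$. This contradicts $\sigma\eta=0$.
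\end{proof}

\begin{lemma}\label{lem:surj}
Every $n$-rational point $y$ equals $\Psi(z)$ for some $n$-rational $z$.
\end{lemma}

\begin{proof}
The coordinates $(Ty_1,\dots,Ty_g)$, taken modulo $\pi^{1/n}$, define a morphism $\Spec k[T]\to Q_{n,k}$ joining the origin to the reduction of $y$. Hence $y\in\cJ_n^0(R_n)$. Let $\cM$ be a line bundle on $\cX_n$ representing $y$ as in Lemma \ref{lem:raynaud}. Let $M_\bullet$ be its module of formal sections over $U_\bullet$ with $\pi$ inverted, filtered by the $I_{t,K_n}\cM$.

By Lemma \ref{lem:estimate}, we have $y=[u(z')]$ for some $z'$ over a finite extension $L$ of $K_{\ell n}$. So there are generators $\sigma'_i$ of $M_i\otimes_{K_n}L$ with $\sigma'_2=u(z')\sigma'_1$. In particular $v(\sigma'_1-\sigma'_2)>v(\sigma'_1)$. Expand them in powers of a uniformizer of $L$ over $K_n$, and take a component at which $v(\sigma_1')$ is attained. We obtain $\sigma_i\in M_i$ with
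$$v(\sigma_1-\sigma_2)>v(\sigma_1)=v(\sigma_2)=:a .$$

Choose $N\geq 1$ with $Na\in\Z$. The graded algebra of the $I_{t,K_n}$ is reduced. Therefore the $\pi^{-Na}\sigma_i^N$ define a non-zero section of $\cM^N$ on the reduced special fiber of $\cX_n$. This fiber is connected, and $\cM$ has degree zero on its components, so the section vanishes nowhere. Hence $\pi^{-Na}\sigma_i^N$ generates the completion of $\cM^N$ over $U_i$, and $\sigma_i$ generates $M_i$. The unit $u=\sigma_2/\sigma_1\in A_{12,K_n}$ satisfies
$$v(u-1)=v\bigl((\sigma_2-\sigma_1)\sigma_1^{N-1}/\sigma_1^N\bigr)>0,$$
and $y=[u]$ by formal GAGA.

It remains to write $u=u(z)u_1/u_2$, with $z$ an $n$-rational point, $u_i\in A_{i,K_n}$ and $v(u_i-1)>0$. Suppose that this holds up to an error of valuation $t>0$. The classes of the $f_a$ form a basis of $\mathsf H^1_{K_n}$ over $\gr K_n$. So, up to higher terms, the error equals $\sum z''_a\pi^{-t_a}f_a+b_1-b_2$, with $z''$ an $n$-rational point, $b_i\in A_{i,K_n}$, and $v(z''),v(b_i)\ge t$. Replacing $z$ by $z+z''$ and $u_i$ by $u_i(1+b_i)$ increases the valuation of the error. All valuations lie in $\frac1{\ell n}\Z$, so the process converges.
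\end{proof}

\subsection{Comparison of weights}

\begin{thm}\label{thm:weights}
For every $t\in\Q$, the forms $\lambda_i$ with $i\in S_t$ restrict to a basis of the dual of $H^1(\cG_t)$. Consequently
$$m(t)+\delta(qt)=\sum_{i=1}^g\delta(q_it-j_i)\qquad\text{and}\qquad\sum_{i=1}^g(q_i-1)=q-1 .$$
\end{thm}

\begin{proof}
Choose $n>1/\varepsilon$ prime to $p$, to $\ell$ and to the denominator of $t$. Choose $t'\in t+\frac1n\Z$ with $0<t'<\varepsilon$. Then $t'-t_a\in\frac1n\Z$ if and only if $t_a\equiv t$ modulo $\Z$. So, as $z$ runs over the $n$-rational points with $v(z)\ge t'$, the reduction $\gamma$ of $\pi^{-t'}z$ runs exactly over $H^1(\cG_t)$.

If $\gamma\ne0$, then $\omega(\Psi(z))=t'$ by Lemma \ref{lem:inj}. By Lemma \ref{lem:estimate}(1), some $\lambda_i(\gamma)$ is non-zero, and $i\in S_t$ by \eqref{eq:support}. Thus $(\lambda_i)_{i\in S_t}$ is injective on $H^1(\cG_t)$.

For surjectivity, take arbitrary $c_i\in R$ for $i\in S_t$. Put $y_i=c_i\pi^{q_it'}$ for $i\in S_t$, and $y_i=0$ otherwise. This point is $n$-rational. By Lemma \ref{lem:surj}, it equals $\Psi(z)$ with $z$ an $n$-rational point, and $v(z)\ge t'$ by Lemma \ref{lem:inj}. Then $\lambda_i(\gamma)^{q_i}$ is the reduction of $c_i$ for all $i\in S_t$.

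We have shown that $h(t)=\#S_t$. The two identities follow from \eqref{eq:h}.
\end{proof}

\section{Witt vectors and the jump formula}\label{sec:witt}

Theorem \ref{thm:weights} still involves the unknown exponents $q_i$. We now eliminate them.

\subsection{The correction term}
Recall that $q=p^r$. Consider the sheaves of Witt vectors
$$W_rI_t=\{(x_0,\dots,x_{r-1}):x_s\in I_{p^st}\},\qquad\cW_t=W_rI_t/W_rI_{t+}.$$
The $W_rI_t$ are the analogues on $\cX$ of the Witt divisorial sheaves of \cite{Tan}. By homogeneity of the Witt polynomials, they are sheaves of $W_r(R)$-modules. The Teichm\"uller element $[\pi]$ identifies $W_rI_t$ with $W_rI_{t+1}$. These sheaves are successive extensions of coherent sheaves, so their cohomology is computed by the cover $U_1,U_2$.

A class is called \emph{torsion} if it is killed by a power of $[\pi]$, or equivalently if it vanishes on the generic fiber. Lengths are taken over $W_r(R)$. As $k$ is perfect, a finite $R$-module viewed as a $W_r(R)$-module through a ghost component keeps its length.

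\begin{dfn}\label{dfn:nu}
Let $\tau(t)$ be the length of the image of the torsion of $H^1(\cX,W_rI_t)$ in $H^1(\cX,\cW_t)$. We put
$$\nu(t)=\max_{0\le a<q}\tau\Bigl(\frac{t+a}q\Bigr).$$
Both are functions on $\Q/\Z$. They are zero if $q=1$.
\end{dfn}

\begin{lemma}\label{lem:count}
The Verschiebung filtration of $H^1(\cW_t)$ has graded pieces $H^1(\cG_{p^st})$, for $0\le s<r$. Moreover
$$\sum_{0\le t<1}\tau(t)=\frac{(q-1)^2}{p-1}.$$
\end{lemma}

\begin{proof}
The sheaf $\cW_t$ has graded pieces $\cG_{p^st}$. A global section of $\cG_{p^st}$ with local lifts $x$ lifts to the global section $V^s[x]$ of $\cW_t$. So the connecting maps vanish, which proves the first statement. By \eqref{eq:h}, the lengths of the $H^1(\cW_t)$ for $0\le t<1$ add up to $g'(1+p+\dots+p^{r-1})$.

Let $M_t\subset H^1(X,W_r\cO_X)$ be the quotient of $H^1(W_rI_t)$ by its torsion. The quotient of $H^1(\cW_t)$ by the image of the torsion is $M_t/M_{t+}$. For $0\le t<1$, the lengths of these quotients add up to the length of $M_0/[\pi]M_0$.

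To compute the latter, put $e(M)=\operatorname{length}\operatorname{coker}[\pi]-\operatorname{length}\ker[\pi]$. This is additive in $M$. The module $H^1(\cX,W_r\cO_\cX)$ has $r$ graded pieces $H^1(\cX,\cO_\cX)$, and $[\pi]$ acts on the $s$-th one as $\pi^{p^s}$. So its torsion has finite length, and
$$\operatorname{length}M_0/[\pi]M_0=e\bigl(H^1(\cX,W_r\cO_\cX)\bigr)=g(1+p+\dots+p^{r-1}).$$
Since $g'-g=q-1$, the result follows.
\end{proof}

\subsection{An upper bound}
We define
$$\nu'(t)=\sum_{i=1}^g\ \sum_{s\ge0,\ p^s<q_i}\delta(p^st-j_i).$$

\begin{lemma}\label{lem:bound}
For all $t\in\Q$ we have $\tau(t)\le\nu'(qt)$.
\end{lemma}

\begin{proof}
Let $E(x)=1+x+\cdots$ be the Artin--Hasse exponential, and put $L=K'(\pi^t)$. The map
$$(x_0,\dots,x_{r-1})\longmapsto\prod_{s=0}^{r-1}E\bigl(\pi^{-p^st}x_sT^{p^s}\bigr)$$
is a homomorphism from $W_rI_t$ to the units of $\cO_{\cX^L}[T]/(T^q)$. So a class in $H^1(W_rI_t)$ gives a point of $P$ with values in $\cO_L[T]/(T^q)$. If the class is torsion, the image of this point in $Q$ vanishes generically. As $Q$ is separated, this image is zero.

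Now reduce modulo the maximal ideal of $\cO_L$. We obtain a point $z(T)$ of the kernel of $P_k\to Q_k$, with values in $k[T]/(T^q)$. It depends only on the image of the class in $H^1(\cW_t)$. Suppose that this image lies in step $s$ of the Verschiebung filtration, with term $\gamma\in H^1(\cG_{p^st})$ in the graded piece. Then $z(T)\equiv\gamma T^{p^s}$ modulo $T^{p^s+1}$. By Lemma \ref{lem:coord},
$$\lambda_i(\gamma)^{q_i}T^{q_ip^s}+(\text{higher terms})=0\quad\text{in }k[T]/(T^q).$$
Hence $\lambda_i(\gamma)=0$ whenever $q_ip^s<q$.

By Theorem \ref{thm:weights}, these equations define a subspace of $H^1(\cG_{p^st})$ of dimension $\#\{i\in S_{p^st}:q_ip^s\ge q\}$. Therefore
$$\tau(t)\le\sum_{i=1}^g\ \sum_{0\le s<r,\ q_ip^s\ge q}\delta(q_ip^st-j_i).$$
As $q_i\le q$, the number $q_ip^s/q$ in the inner sum runs over all powers of $p$ smaller than $q_i$. So the right hand side is $\nu'(qt)$.
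\end{proof}

\subsection{The formula}

\begin{thm}\label{thm:main}
Let $X/K$ be a curve of any index, and let $\cX$ be an SNC-model of $X$. Define $m$, $q$ and $\nu$ by \eqref{eq:m}, Lemma \ref{lem:q} and Definition \ref{dfn:nu}. The jumps of the Jacobian of $X$ lie in $\frac1\ell\Z\cap[0,1)$, and their multiplicities are
$$\mult_X(t)=m(t)+\delta(qt)+\nu(t)-\nu(pt).$$
We have $\sum_{0\le t<1}\nu(t)=(q-1)/(p-1)$. For every $n$ prime to $p$, the Brauer trace of $\xi\in\bmu_n$ on $\Lie(\cJ_n)\otimes k$ is
$$\sum_{0\le t<1}\bigl(m(t)+\delta(qt)+\nu(t)-\nu(pt)\bigr)\,\xi^{-\lfloor nt\rfloor}.$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:weights},
$$\sum_{0\le t<1}\nu'(t)=\sum_i\frac{q_i-1}{p-1}=\frac{q-1}{p-1}.$$
Together with Lemma \ref{lem:count}, this gives
$$\sum_{0\le t<1}\bigl(\nu'(qt)-\tau(t)\bigr)=\frac{q(q-1)}{p-1}-\frac{(q-1)^2}{p-1}=\frac{q-1}{p-1}<q .$$
By Lemma \ref{lem:bound}, the summands are non-negative integers. So, for each $t$, at least one of the $q$ classes $t'=(t+a)/q$ satisfies $\tau(t')=\nu'(t)$. Hence $\nu=\nu'$.

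The definition of $\nu'$ and Theorem \ref{thm:weights} now give
$$\nu(pt)-\nu(t)=\sum_i\bigl(\delta(q_it-j_i)-\delta(t-j_i)\bigr)=m(t)+\delta(qt)-\mult_X(t).$$
The remaining statements follow from Proposition \ref{prop:weights}.
\end{proof}

\begin{cor}\label{cor:special}
\begin{enumerate}
\item If $q=1$, in particular if $p\nmid d$, then $\mult_X(t)=m(t)+\delta(t)$.
\item If $q=p$, there is a largest $b\in\Q_{>0}$ such that $\cO(F/p)$ is trivial on the divisor $\lceil bF\rceil$, and
$$\mult_X(t)=m(t)+\delta(pt)+\delta(t-pb)-\delta(pt-pb).$$
\item For every curve, the sum of the jumps is $\sum_{0\le t<1}t\,m(t)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. In (2), the line bundle $I_{1/p}$ is trivial on $F_{\red}$. It is not trivial on all thickenings, by the theorem on formal functions, since $H^0(I_{1/p})=\pi R$. So $b$ exists. A trivializing section of $I_{1/p}/I_{b+1/p}$ has a torsion coboundary in $H^1(I_{b+1/p})$. The image of this class in $H^1(\cG_{b+1/p})$ is the obstruction to extending the section, which is non-zero by maximality of $b$. Hence $\nu(pb)\ge1$. As $\nu$ has sum $1$, we get $\nu(t)=\delta(t-pb)$.

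For (3), note that the solutions $t\in[0,1)$ of $q_it\equiv j_i$ have sum $j_i+(q_i-1)/2$. Multiply the first identity of Theorem \ref{thm:weights} by $t$, sum over $[0,1)$, and use the second identity.
\end{proof}

In genus one, the number $b$ is closely related to Raynaud's jumping values of a wild fiber (see \cite{KU}, Section 2).

\section{Combinatorial types and jumps}

\subsection{Comparing two curves}
We shall compute the correction term by transporting it from curves of genus one.

\begin{lemma}\label{lem:transport}
Let $f:\cX\to\cT$ be a dominant $R$-morphism of SNC-models of curves $X$ and $T$. Assume that the two models have the same invariant $q$, and that $f^*:H^1(\cT,\cG_t)\to H^1(\cX,\cG_t)$ is injective for all $t$. Then
$$\mult_X-m_\cX=\mult_T-m_\cT .$$
\end{lemma}

\begin{proof}
Pullback respects the filtrations $I_t$ and preserves torsion classes. By the first part of Lemma \ref{lem:count}, it is injective on $H^1(\cW_t)$. So $\tau_\cT\le\tau_\cX$. The two functions have the same sum, so they are equal. Now apply Theorem \ref{thm:main}.
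\end{proof}

\subsection{Cyclic covers}\label{ss:covers}
We need three standard facts about an SNC-model $\cT$ and a prime $c\ne p$.

First, through each smooth point of $\cT_{k,\red}$ there is a transversal horizontal prime divisor whose generic point is separable over $K$. To see this, complete a local equation of $\cT_{k,\red}$ to a regular system of parameters by a function $x$. After adding a multiple of $\pi$, we may assume that $dx\ne0$ on the generic fiber. Then take the branch of $x=a$ through the given point, for general $a\in\pi R$.

Second, a line bundle whose degrees on the components of $\cT_k$ are divisible by $c$ is a $c$-th power. Indeed, $\Pic(\cT)/c$ embeds in $H^2(\cT,\bmu_c)=H^2(\cT_k,\bmu_c)$.

Third, suppose that such a line bundle is $\cO(B)$, where $B$ is effective, with disjoint regular components and coefficients prime to $c$. Then the normalized cyclic cover of degree $c$ branched along $B$ is regular. It is totally ramified along $B$ and \'etale elsewhere.

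\subsection{Optimality of the condition on the index}

\begin{thm}\label{thm:sharp}
Let $d\ge1$. The jumps of the Jacobians of curves of index $d$ over $K$ are determined by the combinatorial type if and only if $p\nmid d$. If $p\mid d$, there are curves $X_0$ and $X_1$ of index $d$, having SNC-models of the same combinatorial type, such that
$$\mult_{X_1}(1/p)=\mult_{X_0}(1/p)+1 .$$
\end{thm}

\begin{proof}
The case $p\nmid d$ is Corollary \ref{cor:special}(1). So let $d=d_pe$, where $d_p>1$ is a power of $p$ and $p\nmid e$. Put $(c,\kappa)=(2,4)$ if $p$ is odd, and $(c,\kappa)=(3,3)$ if $p=2$.

\smallskip
\emph{Step 1: curves of genus one.}
If an elliptic curve over $K$ has Kodaira type $\mathsf T$, it has a torsor of order $d_p$, and this torsor has reduction type $d_p\mathsf T$ (\cite{LLR}, Theorem 6.6 and Corollary 6.7). Let $T_0$ be such a torsor under a curve with good reduction. Let $T_1$ be one under the curve $y^2=x^3-\pi^2x$ of type $I_0^*$ if $p$ is odd, and under the curve $y^2+\pi y=x^3$ of type $IV$ if $p=2$. Their Jacobians have jumps $0$ and $1/c$ respectively (\cite{Edix}, 5.4.5).

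The curves $T_0$ and $T_1$ have SNC-models $\cT_0$ and $\cT_1$ with special fibers
$$d_pC_0\qquad\text{and}\qquad d_p(cC_1+E_1+\dots+E_\kappa).$$
Here $C_0$ has genus one and the other components are rational. The $E_\alpha$ are disjoint, and each meets $C_1$ once.

\smallskip
\emph{Step 2: covers with the same type.}
All horizontal divisors below are chosen as in Section \ref{ss:covers}. Let $\cZ_1\to\cT_1$ be a cyclic cover of degree $c$ branched along $\kappa$ disjoint horizontal divisors meeting $C_1$. The curve above $C_1$ has genus one, and each $E_\alpha$ splits into $c$ copies.

Next, blow up $c\kappa$ points of $C_0\subset\cT_0$. Let $\widetilde C_0$ be the strict transform, and choose a horizontal divisor $H_\alpha$ meeting each exceptional curve. The divisor $\widetilde C_0+(c-1)\sum H_\alpha$ has degree $-c\kappa$ on $\widetilde C_0$ and degree $c$ on each exceptional curve. Let $\cZ_0$ be the normalized cyclic cover of degree $c$ branched along it. Each exceptional curve contains two branch points, so its preimage is rational.

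Both $\cZ_0$ and $\cZ_1$ are SNC-models with special fiber $d_pD$, where
$$D=cC+E_1+\dots+E_{c\kappa}.$$
The curve $C$ has genus one, and the $E_\alpha$ are disjoint rational curves meeting $C$ once. The generic fibers are smooth and geometrically connected, because the covers are tame and totally ramified at separable points.

\smallskip
\emph{Step 3: adjusting the index.}
Let $\cZ$ be one of these two models. Since $\Pic(\cZ)[e]\cong\Pic(C)[e]$, there is a line bundle $\cM$ of order $e$ on $\cZ$. It keeps order $e$ on the generic fiber. Indeed, a generically trivial torsion bundle is a power of $\cO(D)$, and $\cO(D)$ is killed by $d_p$.

Choose $a$ with $ae\equiv1$ modulo $d_p$. Then $\cM(aD)$ is an $e$-th root of $\cO(D)$. It defines a cyclic cover of degree $e$ branched along $D$. The generic fiber of this cover is \'etale over $\cZ_K$ and geometrically connected.

The normalized cover is totally ramified along the $E_\alpha$. Above $C$ lies a cyclic cover of $C$ of degree $\gcd(c,e)$, totally ramified at the nodes and \'etale elsewhere. Singularities can occur only above the nodes, where the cover is the normalization of $w^e=s_1^cs_2$ for regular parameters $s_1,s_2$. This is a toric singularity, whose Jung--Hirzebruch resolution depends only on $c$ and $e$ (\cite{Kato}, Section 10).

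After resolving, we obtain SNC-models $\cX^{(0)}$ and $\cX^{(1)}$ of curves $X_0$ and $X_1$, with the same combinatorial type. Locally $\pi$ is a unit times $w^d$, and the components above the $E_\alpha$ have multiplicity $d$. So both curves have index $d$.

\smallskip
\emph{Step 4: the jumps.}
We check the hypotheses of Lemma \ref{lem:transport} for $f:\cX^{(i)}\to\cT_i$. Let $C'$ be the component dominating $C_i$. The map $\varphi:C'\to C_i$ has degree prime to $p$.

The reduced special fiber of $\cT_1$ is a tree of rational curves, so $\cO(F/d_p)$ is trivial on it. Hence $q=d_p$ for $\cT_1$, and by pullback also for $\cX^{(1)}$. For $i=0$, the map $\varphi^*$ is injective on the $p$-primary torsion of $\Pic(C_0)$. So a power of $\cO(F/d_p)$ is trivial on $C_0$ if and only if it is trivial on the reduced special fiber of $\cX^{(0)}$. Again the two values of $q$ agree.

Suppose that $H^1(\cT_i,\cG_t)\ne0$. Then $D_t=C_i$, since otherwise $\cG_t$ would be trivial on a tree of rational curves. Let $N$ be the multiplicity of $C_i$, and put
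$$\mathcal N=\cO(-tNC_i)|_{C_i},\qquad\Delta=(tF-tNC_i)|_{C_i}.$$
On $\cT_i$ we have $\cG_t=\mathcal N(-\lceil\Delta\rceil)$. On $\cX^{(i)}$, the normal crossings condition gives $\cG_t|_{C'}=\varphi^*\mathcal N(-\lceil\varphi^*\Delta\rceil)$. The trace of $\varphi$, divided by $\deg\varphi$, is a left inverse to the pullback map between these sheaves. So $f^*$ is injective on $H^1(\cG_t)$.

Now take $t=1/p$. It is not a jump for $T_0$ or $T_1$. By \eqref{eq:m}, we have $m_{\cT_0}(1/p)=0$ and $m_{\cT_1}(1/p)=-1$. If $m$ denotes the common combinatorial function of $\cX^{(0)}$ and $\cX^{(1)}$, Lemma \ref{lem:transport} gives
$$\mult_{X_0}(1/p)=m(1/p),\qquad\mult_{X_1}(1/p)=m(1/p)+1 .\qedhere$$
\end{proof}

\begin{ex}
Let $d=p$, so that $\cX^{(i)}=\cZ_i$. We have $m_{\cT_0}=0$ and $m_{\cT_1}(t)=\delta(pt-1/c)-\delta(pt)$. For $\cZ_i$, formula \eqref{eq:m} gives $m(t)=4\delta(pt-\frac12)$ if $p$ is odd, and $m(t)=6\delta(2t-\frac13)+3\delta(2t-\frac23)$ if $p=2$. The genus is $4p+1$ and $19$ respectively. Table \ref{table} lists the multiplicities given by Lemma \ref{lem:transport} for $p=2$ and $p=3$.
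\end{ex}

\begin{table}[htb]
\caption{Multiplicities of jumps in index $p$}\label{table}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Jump & $0$ & $1/6$ & $1/3$ & $1/2$ & $2/3$ & $5/6$\\
\hline
$p=2$, $X_0$ & 1 & 6 & 3 & 0 & 6 & 3\\
$p=2$, $X_1$ & 1 & 5 & 4 & 1 & 5 & 3\\
\hline
$p=3$, $X_0$ & 1 & 4 & 0 & 4 & 0 & 4\\
$p=3$, $X_1$ & 1 & 3 & 1 & 4 & 1 & 3\\
\hline
\end{tabular}
\end{table}

\subsection{Final remarks}
For a given combinatorial type, Theorem \ref{thm:weights} leaves only finitely many possibilities for $\nu$. We do not know which of them are realized by curves.

We have also assumed throughout that $k$ is algebraically closed. Over an imperfect residue field the Brauer group of $K$ need not vanish, and the proof of Lemma \ref{lem:raynaud} does not apply.

\begin{thebibliography}{99}

\bibitem{Ana} S.~Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973), 5--79.

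\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{Edix} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992), 291--306.

\bibitem{EHN} D.~Eriksson, L.~H. Halle and J.~Nicaise, \emph{A logarithmic interpretation of Edixhoven's jumps for Jacobians}, Adv. Math. 279 (2015), 532--574.

\bibitem{Hal} L.~H. Halle, \emph{Galois actions on models of curves}, arXiv:0711.1739.

\bibitem{Hal2} L.~H. Halle, \emph{Galois actions on N\'eron models of Jacobians}, Ann. Inst. Fourier 60 (2010), 853--903.

\bibitem{HN} L.~H. Halle and J.~Nicaise, \emph{N\'eron models and base change}, Lecture Notes in Math. 2156, Springer, 2016.

\bibitem{Hir} H.~Hironaka, \emph{Additive groups associated with points of a projective space}, Ann. of Math. 92 (1970), 327--334.

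\bibitem{Kato} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994), 1073--1099.

\bibitem{KU} T.~Katsura and K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985), 291--330.

\bibitem{KMW} E.~Kaya, M.~Maex and A.~Waeterschoot, \emph{Jumps of Jacobians via orthogonal canonical forms}, arXiv:2308.10241.

\bibitem{Lip} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{LLR} Q.~Liu, D.~Lorenzini and M.~Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004), 455--518.

\bibitem{OV} O.~Overkamp and I.~Vanni, \emph{Unirational algebraic groups and tame ramification}, arXiv:2604.18436.

\bibitem{Ray} M.~Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970), 27--76.

\bibitem{Tan} H.~Tanaka, \emph{Vanishing theorems of Kodaira type for Witt canonical sheaves}, Selecta Math. 28 (2022).

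\end{thebibliography}

\end{document}
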